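\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Y}{\mathrm Y}
\newcommand{\bY}{\overline{\mathrm Y}}
\newcommand{\pY}{\partial\mathrm Y}
\newcommand{\p}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\f}{\mathscr F}
\newcommand{\A}{\mathscr A}
\newcommand{\ax}{\mathrm{Ax}}
\newcommand{\bO}{\overline\Omega}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Recurrence and the Hopf--Tsuji--Sullivan dichotomy]{Poincar\'e recurrence and the Hopf--Tsuji--Sullivan dichotomy for groups with contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

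\begin{abstract}
We give a short proof of Yang's Hopf--Tsuji--Sullivan dichotomy for quasi-conformal densities on a convergence boundary of a group with a contracting element. The hard implication says that if the Poincar\'e series diverges, then the conical and Myrberg limit sets have full measure. We deduce it from a recurrence theorem whose proof is a counting argument of a few lines. No projection complex, second moment estimate, extension lemma or lower bound for shadows is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $G$ be a group which is not virtually cyclic, acting properly by isometries on a proper geodesic space $(\Y,d)$ with a contracting element. Fix $o\in\Y$ and write $|g|=d(o,go)$. The Poincar\'e series of a subset $S\subseteq G$ is
$$\p_S(s)=\sum_{g\in S}e^{-s|g|},$$
and $\omega_G=\inf\{s:\p_G(s)<\infty\}$ is the critical exponent. This paper is about the relation between the divergence of $\p_G$ and the behaviour of a typical point at infinity.

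\subsection{The dichotomy}
Yang \cite{Y22} introduced \emph{convergence boundaries} as a common framework for the Gromov, Floyd, visual, Thurston and horofunction boundaries. Such a boundary $\pY$ has a distinguished subset $\CC$ of \emph{non-pinched} points, on which conformal densities make sense. We reprove the main theorem of that paper. All the terms are defined in \S\ref{SecPrelim}.

\begin{thm}[{\cite[Theorem 1.14]{Y22}}]\label{HTS}
Let $\{\mu_x\}_{x\in\Y}$ be a $G$-quasi-equivariant quasi-conformal density of dimension $\omega>0$ on a non-elementary convergence boundary $\pY$, with $\mu_o(\CC)>0$. Let $\f$ be the family of translated axes of a finite non-empty set $F\subseteq G$ of contracting elements. For all sufficiently large $L$, the following are equivalent.
\begin{enumerate}
\item $\p_G(\omega)=\infty$.
\item The Myrberg set has positive $\mu_x$-measure.
\item The Myrberg set has full $\mu_x$-measure in $\CC$.
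\item The set of conical points (or of $(L,\f)$-conical points) has positive $\mu_x$-measure.
\item The set of conical points (or of $(L,\f)$-conical points) has full $\mu_x$-measure in $\CC$.
\end{enumerate}
When they hold, $\omega=\omega_G$.
\end{thm}

In \cite{Y22} the set $F$ consists of three independent non-pinched elements. We do not need this restriction, nor Assumption (A) in the definition of a convergence boundary.

\subsection{A recurrence theorem}
For a closed set $X\subseteq\Y$, let $\pi_X$ be the set-valued nearest point projection to $X$, and put $d_X(x,y)=\diam(\pi_X(x)\cup\pi_X(y))$. The difficult part of Theorem \ref{HTS} comes from the following statement, in which no boundary appears.

\begin{thm}\label{Recurrence}
Let $A$ be the axis of a contracting element of $G$, and let $C$ be a constant for $A$ as in Lemma \ref{Contr}. Suppose that $G$ acts measurably on a finite measure space $(Z,\mu)$, and that for some $c,\omega>0$,
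\begin{equation}\label{Lower}
\mu(gE)\ge c\,e^{-\omega|g|}\mu(E)\qquad\text{for all $g\in G$ and all measurable $E\subseteq Z$.}
\end{equation}
If $\p_G(\omega)=\infty$, then for every measurable $E\subseteq Z$ and almost every $\xi\in E$, there are infinitely many $k\in G$ such that
\begin{equation}\label{Return}
k\xi\in E\qquad\text{and}\qquad d_A(o,ko)\le C.
\end{equation}
\end{thm}

To see the idea, take the points of $E$ for which (\ref{Return}) has at most $N$ solutions. Translate this set by the elements $g$ such that $go$ is a point of $gA$ nearest to $o$. No point is covered more than $N$ times, because a ball about $o$ which at most touches $gA$ has a small projection to $gA$. So by (\ref{Lower}), either the set is null or the series converges.

For a conformal density, (\ref{Lower}) is immediate from the definition. The two conditions in (\ref{Return}) control the two coordinates of $k(o,\xi)$ separately, and $E$ is arbitrary. This is the kind of control that the definition of a Myrberg point asks for, so we obtain (1)$\Rightarrow$(3) directly.

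\subsection{Historical remarks}
For real hyperbolic spaces the dichotomy is due to Hopf, Tsuji and Sullivan \cite{Sul}, and Tukia \cite{Tuk} treated Myrberg points for conformal measures. We know of two methods for the hard implication in coarse settings.

The first is Tukia's. It arranges the orbit in generations, each shadowed by the previous one, and compares the Poincar\'e series with a geometric series. It was adapted to Gromov hyperbolic spaces in \cite{MYJ}. Yang's proof \cite[\S7]{Y22} builds the generations from the projection complex of \cite{BBF}.

The second is a second moment argument, as in Roblin \cite{Rob}. It estimates the pairwise intersections of shadows and applies a converse of the Borel--Cantelli lemma such as \cite{KS}. The work closest to ours is that of Coulon \cite{Cou}, who used this method, independently of Yang, to prove the dichotomy for radial and contracting limit points in the horofunction boundary. For other settings and for axiomatic versions, see \cite{CZZ,BCZZ,KZ}.

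Both methods need the two-sided shadow lemma and information on how shadows are nested. Both first give positive measure, which is then upgraded to full measure. In \cite{Y22}, the passage to Myrberg points also needs new contracting elements with prescribed fixed points. None of these steps occurs below.

Our counting argument is modelled on the wandering set proof of the Poincar\'e recurrence theorem, and on the last exit decomposition of a transient Markov chain. We have not found it used for the dichotomy. The supporting tools are known. Shortest coset representatives are familiar from the study of growth tightness \cite{ACT,Y19}, and Lemma \ref{Cosets} is close to \cite[Lemma 7.2]{Y22}. Lemma \ref{Stable} and the ray in Lemma \ref{Visual} are variants of arguments in \cite[\S3.4, \S4.1]{Y22}. The estimates in \S\ref{SecHTS} follow Sullivan. We prove all of these. Apart from the fact that contraction does not depend on the basepoint, the only result on contracting elements that we quote is Lemma \ref{Elementary}.

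\subsubsection*{\textbf{Organization of the paper}}
Section \ref{SecPrelim} contains the definitions. In \S\ref{SecRec} we prove Theorem \ref{Recurrence} and use it to find a set of full measure, whose points we call generic. Section \ref{SecPoints} compares generic, Myrberg and conical points, and \S\ref{SecHTS} completes the proof of Theorem \ref{HTS}.

\section{Preliminary}\label{SecPrelim}

\subsection{Contracting subsets and elements}
Balls $B(x,r)$ and neighborhoods $N_r(X)$ are closed, and $[x,y]$ denotes any geodesic from $x$ to $y$. A closed set $X$ is \emph{$\alpha$-contracting}, for $\alpha>0$, if $\diam\pi_X(\gamma)\le\alpha$ for every geodesic $\gamma$ with $d(\gamma,X)\ge\alpha$. Note that $d_X$ satisfies the triangle inequality.

\begin{lem}\label{Contr}
Let $X$ be $\alpha$-contracting and let $C\ge6\alpha$.
\begin{enumerate}
\item If $d_X(x,y)>C$ or $y\in X$, then $[x,y]$ meets $B(p,C)$ for every $p\in\pi_X(x)$.
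\item If $d(x,y)\le d(x,X)$, then $d_X(x,y)\le C$.
\item If $x,y\in X$, then $[x,y]\subseteq N_{2C}(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $d_X(x,y)>\alpha$ or $y\in X$. Then $[x,y]$ has a first point $w$ in $N_\alpha(X)$. Either $w=x$ or $d([x,w],X)\ge\alpha$, and in both cases $\pi_X(x)\subseteq B(w,2\alpha)$. This proves (1). If moreover $d(x,y)\le d(x,X)$, then $d(w,y)\le\alpha$, so $\pi_X(y)\subseteq B(w,3\alpha)$. This proves (2).

For (3), let $w\in[x,y]$ and $p\in\pi_X(w)$. By (1), the geodesic meets $B(p,C)$ on both sides of $w$. One of these two points is within $C$ of $w$, so $d(w,p)\le2C$.
\end{proof}

An element $f\in G$ is \emph{contracting} if, for one and hence every basepoint $o$, the map $n\mapsto f^no$ is a quasi-isometric embedding of $\mathbb Z$ with contracting image. Put
$$E(f)=\{g\in G: gf^ng^{-1}=f^{\pm n}\text{ for some }n>0\},\qquad \ax(f)=E(f)o.$$
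The quasi-geodesic $\ax(f)$ is the \emph{axis} of $f$. We use the following standard fact.

\begin{lem}[{\cite[Lemma 2.11]{Y19}}]\label{Elementary}
The subgroup $\langle f\rangle$ has finite index in $E(f)$, and $\ax(f)$ is contracting. If $b\notin E(f)$, then $N_r(\ax(f))\cap N_r(b\ax(f))$ is bounded for every $r$.
\end{lem}

\subsection{Convergence boundary}
Let $\bY=\Y\cup\pY$ be a metrizable compactification to which the action extends by homeomorphisms. Let $[\cdot]$ be an invariant partition of $\pY$. A sequence in $\bY$ \emph{tends to $[\xi]$} if all its accumulation points lie in $[\xi]$. Subsets $X_n\subseteq\Y$ are \emph{escaping} if $d(o,X_n)\to\infty$. The \emph{cone} over $X$ seen from $x$ is
$$\Omega_x(X,M)=\{y\in\Y:d_X(x,y)\ge M\},$$
and $\bO_x(X,M)$ is its closure in $\bY$. Following \cite[\S3]{Y22}, we call $\pY$ a \emph{convergence boundary} if the following hold.
\begin{enumerate}
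\item[\textbf{(A)}] Each contracting geodesic ray tends to a closed class, and so does each sequence whose projections to that ray escape, with the same class.
\item[\textbf{(B)}] Let $x\in\Y$ and let $X_n$ be escaping $C$-contracting quasi-geodesics. After passing to a subsequence, there is $\xi\in\pY$ such that every sequence $z_n\in X_n\cup\Omega_x(X_n,10C)$ tends to $[\xi]$.
\item[\textbf{(C)}] The set $\CC$ of \emph{non-pinched} points is non-empty. Here $\xi\in\pY$ is non-pinched if the geodesics $[y_n,z_n]$ are escaping whenever $y_n,z_n\in\Y$ both tend to $[\xi]$.
\end{enumerate}
Since $\bY$ is metrizable, (B) also applies to sequences $z_n\in\bO_x(X_n,10C)$. The set $\CC$ is $G$-invariant. The boundary is \emph{non-elementary} if $G$ contains a contracting element $f_1$ which is non-pinched, meaning that the accumulation points of $\langle f_1\rangle o$ lie in $\CC$.

\begin{conv}\label{Conv}
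Fix such an $f_1$. As $G$ is not virtually cyclic, there is $b\notin E(f_1)$. Put $f_2=bf_1b^{-1}$ and $A_i=\ax(f_i)$. Both axes contain $o$, and $A_2$ is at finite Hausdorff distance from $bA_1$. By Lemma \ref{Elementary},
\begin{equation}\label{Bdd}
N_r(A_1)\cap N_r(A_2)\text{ is bounded for every }r.
\end{equation}
Let $\f=\{g\ax(f):g\in G,\ f\in F\}$. Let $\A$ consist of $\f$ and all translates of $A_1$ and $A_2$. Fix $C$ such that every member of $\A$ is $(C/6)$-contracting.
\end{conv}

The family $\A$ is countable. By properness, each ball meets only finitely many of its members.

\subsection{Conical and Myrberg points}
For $\xi\in\pY$ we put
$$d_X(x,\xi)=\limsup_{\Y\ni z\to\xi}d_X(x,z)\in[0,\infty].$$
The \emph{shadow} $\Pi_x(y,r)$ is the set of points of $\pY$ in the closure of $\{z\in\Y:\text{some }[x,z]\text{ meets }B(y,r)\}$. The \emph{limit set} $\Lambda(Go)$ is the set of accumulation points of $Go$ in $\pY$.

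\begin{defn}\label{Points}
A point $\xi\in\CC$ is called
\begin{enumerate}
\item \emph{conical} if, for some $x\in Go$ and $r\ge0$, it lies in $\Pi_x(y,r)$ for infinitely many $y\in Go$;
\item \emph{$(L,\f)$-conical} if, for some $x\in\Y$, we have $d_X(x,\xi)\ge L$ for infinitely many $X\in\f$, and similarly for $\A$ in place of $\f$;
\item \emph{Myrberg} if, for all $x\in\Y$ and $\zeta,\eta\in\Lambda(Go)$ with $[\zeta]\ne[\eta]$, there are $g_n\in G$ such that $g_nx$ tends to $[\zeta]$ and $g_n\xi$ tends to $[\eta]$.
\end{enumerate}
\end{defn}

\begin{rem}\label{DefRem}
We compare these definitions with those of \cite{Y22}.
\begin{enumerate}
\item Conical points are counted inside $\CC$, as shadows are in the shadow lemma of \cite{Y22}. Nothing in the definition of a density relates the mass outside $\CC$ to $\omega$.
\item In \cite{Y22}, for $\xi$ not an endpoint of $X$, the number $d_X(x,\xi)$ is defined using a set of uniformly bounded diameter that contains $\pi_X(z)$ for $z$ near $\xi$. It differs from ours by a bounded amount, which only shifts $L$.
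\item Section 4.3 of \cite{Y22} asks more of a Myrberg point. One sequence $g_n$ must work for all $x$, and $\xi$ must be \emph{visual}: from each $x\in\Y$ some geodesic ray tends to $[\xi]$. We prove full measure for this stronger notion and nullity for the weaker one, so both are covered.
\end{enumerate}
\end{rem}

\subsection{Conformal densities}
As in \cite[\S6.1]{Y22}, we are given $\epsilon\ge0$ and Busemann quasi-cocycles $B_\xi$, for $\xi\in\CC$, with
\begin{equation}\label{Buse}
\limsup_{\Y\ni z\to\xi}\big|B_\xi(x,y)-d(x,z)+d(y,z)\big|\le\epsilon\qquad(x,y\in\Y).
\end{equation}
A family $\{\mu_x\}_{x\in\Y}$ of finite Borel measures is a \emph{$G$-quasi-equivariant quasi-conformal density of dimension $\omega$} if, for some $\lambda\ge1$ and all $g\in G$ and $x,y\in\Y$,
\begin{equation}\label{Density}
\lambda^{-1}\mu_{gx}\le g_*\mu_x\le\lambda\mu_{gx},\qquad\text{and}\qquad
\lambda^{-1}\le e^{\omega B_\xi(x,y)}\frac{d\mu_x}{d\mu_y}(\xi)\le\lambda\quad\text{a.e. on }\CC.
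\end{equation}
We complete the measures, and $\CC$ is understood to be measurable. The restrictions of the $\mu_x$ to $\CC$ have the same null sets, so it is enough to consider $\mu=\mu_o|_\CC$.

By (\ref{Buse}) we have $B_\xi(o,go)\le|g|+\epsilon$. Hence, for measurable $E\subseteq\CC$,
$$\mu(gE)\ge\lambda^{-1}e^{-\omega(|g|+\epsilon)}\mu_{go}(gE)\ge\lambda^{-2}e^{-\omega\epsilon}e^{-\omega|g|}\mu(E).$$
Thus $(\CC,\mu)$ satisfies (\ref{Lower}). In particular, $G$ preserves the $\mu$-null sets.

\section{Recurrence}\label{SecRec}

\subsection{Proof of the recurrence theorem}
Given an axis $A=\ax(f)$, let
$$R=\{g\in G:|g|=d(o,gA)\}=\{g\in G:go\in\pi_{gA}(o)\}.$$
This is the set of elements that are shortest in their left $E(f)$-coset.

\begin{lem}\label{Cosets}
For $s>0$, the series $\p_G(s)$ converges if and only if $\p_R(s)$ does.
\end{lem}
\begin{proof}
Every element of $G$ can be written $gh$ with $g\in R$ and $h\in E(f)$. By Lemma \ref{Contr}(1), the geodesic $[o,gho]$ meets $B(go,C)$, so $|gh|\ge|g|+|h|-2C$. Hence
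$$\p_R(s)\le\p_G(s)\le e^{2sC}\,\p_R(s)\,\p_{E(f)}(s).$$
The last factor is finite, since $\langle f\rangle$ has finite index in $E(f)$ and $|f^n|$ grows linearly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Recurrence}]
Let $E_N$ be the measurable set of $\xi\in E$ for which (\ref{Return}) has at most $N$ solutions $k$. We claim that no point lies in more than $N$ of the sets $gE_N$, $g\in R$.

Suppose that $\eta\in g_1E_N\cap\dots\cap g_mE_N$, where the $g_i\in R$ are distinct and $g_1$ is a shortest one. Put $\xi=g_1^{-1}\eta\in E_N$ and $k_i=g_i^{-1}g_1$. Then $k_i\xi=g_i^{-1}\eta\in E$. Moreover $d(o,g_1o)\le|g_i|=d(o,g_iA)$ and $g_io\in\pi_{g_iA}(o)$, so Lemma \ref{Contr}(2) gives
$$d_A(o,k_io)=d_{g_iA}(g_io,g_1o)\le d_{g_iA}(o,g_1o)\le C.$$
Thus $k_1,\dots,k_m$ are distinct solutions of (\ref{Return}) for $\xi$, and $m\le N$.

By the claim and (\ref{Lower}),
$$c\,\mu(E_N)\,\p_R(\omega)\le\sum_{g\in R}\mu(gE_N)\le N\mu(Z)<\infty.$$
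Since $\p_R(\omega)=\infty$ by Lemma \ref{Cosets}, every $E_N$ is null.
\end{proof}

\subsection{Generic points}
We now return to $(\CC,\mu)$. Given $X\in\A$ and $M>0$, choose $h$ in the stabilizer of $X$ with $d_X(o,ho)\ge2M$. By the triangle inequality, every $y\in\Y$ has $d_X(o,y)\ge M$ or $d_X(ho,y)\ge M$. Taking closures gives
\begin{equation}\label{Cover}
\bY=\bO_o(X,M)\cup h\,\bO_o(X,M).
\end{equation}

\begin{defn}\label{GenericDef}
A point $\xi\in\CC$ is \emph{generic} if, for all $X,X'\in\A$, $p\in X$ and $M,n>0$, there is $g\in G$ with
$$g\xi\in\bO_o(X',M),\qquad d(go,X)\ge n,\qquad d_X(p,gx)\le2C\ \text{ for all }x\in B(o,n).$$
\end{defn}

\begin{prop}\label{GenericFull}
If $\p_G(\omega)=\infty$, then $\mu$-almost every point of $\CC$ is generic.
\end{prop}
\begin{proof}
It suffices to consider integers $M,n$. There are then countably many choices of $X,X',p,M,n$, so we fix one. Write $X=uA$ and $p=uo$, where $A$ is an axis and $u\in G$. Put
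$$E=\CC\cap u^{-1}\bO_o(X',M).$$
By (\ref{Cover}) the translates of $E$ cover $\CC$, and $G$ preserves null sets. So almost every $\xi\in\CC$ has a translate $w\xi\in E$ satisfying the conclusion of Theorem \ref{Recurrence}. By properness, we can choose $k\in G$ with
$$kw\xi\in E,\qquad d_A(o,ko)\le C,\qquad|k|\ge C+|w|+n.$$
Then $d(ko,A)\ge|w|+n$, and hence $d(kwo,A)\ge n$. For $x\in B(o,n)$ we have $d(ko,kwx)\le|w|+n\le d(ko,A)$, so $d_A(o,kwx)\le2C$ by Lemma \ref{Contr}(2). Thus $g=ukw$ has the required properties.
\end{proof}

\section{Conical and Myrberg points}\label{SecPoints}

No measure is involved in this section. Its purpose is the following comparison.

\begin{prop}\label{Sandwich}
Let $L\ge3C$. Every generic point is $(L,\f)$-conical, and is Myrberg in the stronger sense of Remark \ref{DefRem}(3). Every $(L,\f)$-conical point and every Myrberg point is conical.
\end{prop}

The first assertion follows from Lemmas \ref{GenericConical}, \ref{Visual} and \ref{GenericMyrberg}, and the second from Lemmas \ref{LConical} and \ref{MyrbergConical}. Non-pinchedness enters through one observation.

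\begin{lem}\label{Stable}
Let $X\in\A$, $x\in\Y$ and $\xi\in\CC$. If $y_n,z_n\in\Y$ both tend to $[\xi]$, then
$$\limsup d_X(x,z_n)\le\liminf d_X(x,y_n)+C.$$
In particular, $\liminf d_X(x,y_n)\ge d_X(x,\xi)-C$.
\end{lem}
\begin{proof}
Passing to a subsequence of each sequence, we may assume that both sides are limits. We may also assume that the right side is finite, so that the sets $\pi_X(y_n)$ stay in a bounded set. The geodesics $[y_n,z_n]$ are escaping, so Lemma \ref{Contr}(1) forces $d_X(y_n,z_n)\le C$ for large $n$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Generic points are Myrberg}

\begin{lem}\label{GenericConical}
Let $\xi$ be generic, and let $A\in\A$, $x\in\Y$ and $L>0$. Then there are escaping translates $X_n$ of $A$ with $d_{X_n}(x,\xi)\ge L$.
\end{lem}
\begin{proof}
Translating $A$, we may assume that $o\in A$. For $n>d(o,x)$, let $g_n$ be given by Definition \ref{GenericDef} with $X=X'=A$, $p=o$ and $M=L+2C$. Put $X_n=g_n^{-1}A$. Then $d(o,X_n)\ge n$ and
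$$d_{X_n}(x,\xi)=d_A(g_nx,g_n\xi)\ge d_A(o,g_n\xi)-d_A(o,g_nx)\ge L.\qedhere$$
\end{proof}

\begin{lem}\label{Visual}
Every generic point $\xi$ is visual.
\end{lem}
\begin{proof}
Given $x\in\Y$, take $X_n$ from Lemma \ref{GenericConical} with $L=14C$. Choose $z_m\in\Y$ converging to $\xi$ such that the geodesics $[x,z_m]$ converge to a ray $\gamma$.

Fix $n$. By Lemma \ref{Stable}, $d_{X_n}(x,z_m)\ge12C$ for large $m$. For such $m$, let $w\in[x,z_m]$ lie outside $\Omega_x(X_n,10C)$. Then $d_{X_n}(w,z_m)>2C$, so the part of the geodesic after $w$ passes within $C$ of $\pi_{X_n}(w)$. As $d_{X_n}(x,w)<10C$, this gives $d(x,w)\le d(x,X_n)+11C$. Letting $m\to\infty$, we find that a tail of $\gamma$ lies in $\bO_x(X_n,10C)$.

Therefore $\bigcap_n\bO_x(X_n,10C)$ contains $\xi$ and all accumulation points of $\gamma$ in $\pY$. By (B), this intersection lies in one class.
\end{proof}

\begin{lem}\label{GenericMyrberg}
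Let $\xi$ be generic and let $\zeta,\eta\in\Lambda(Go)$. There are $g_n\in G$ such that $g_n\xi$ tends to $[\eta]$, and $g_nx$ tends to $[\zeta]$ for every $x\in\Y$.
\end{lem}
\begin{proof}
Take $a_n\in G$ with $a_no\to\zeta$. The points $a_n^{-1}o$ leave every bounded set. By (\ref{Bdd}), along a subsequence we have $d(a_n^{-1}o,A_i)\to\infty$ for some $i\in\{1,2\}$. In other words, the sets $X_n=a_nA_i$ are escaping. They contain the points $a_no$. So by (B), after passing to a further subsequence, every sequence $z_n\in\bO_o(X_n,10C)$ tends to $[\zeta]$. Choose $X'_n\in\A$ in the same way for $\eta$.

Pick $p_n\in X_n$ with $d_{X_n}(o,p_n)\ge12C$. Let $g_n$ be given by Definition \ref{GenericDef} for $X_n,X'_n,p_n,10C,n$. Then $g_n\xi\in\bO_o(X'_n,10C)$, and $g_nx\in\Omega_o(X_n,10C)$ as soon as $n\ge d(o,x)$.
\end{proof}

\subsection{Myrberg points are conical}

\begin{lem}\label{LConical}
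Every $(3C,\A)$-conical point $\xi$ is conical.
\end{lem}
\begin{proof}
Let $X_n\in\A$ be distinct, with $d_{X_n}(x,\xi)\ge3C$. They are escaping. For large $n$, Lemma \ref{Contr}(2) gives $d_{X_n}(o,x)\le C$, so $\xi$ is a limit of points $z$ with $d_{X_n}(o,z)>C$. By Lemma \ref{Contr}(1), $\xi\in\Pi_o(p_n,C)$ for $p_n\in\pi_{X_n}(o)\subseteq Go$. Finally, $d(o,p_n)\to\infty$.
\end{proof}

\begin{lem}\label{MyrbergConical}
Every Myrberg point $\xi$ is $(3C,\A)$-conical.
\end{lem}
\begin{proof}
Write $A=A_2$. Let $y\in A_1$ and $p\in\pi_A(y)$. By Lemma \ref{Contr}, the geodesic $[y,o]$ meets $B(p,C)$ and lies in $N_{2C}(A_1)$. So $p\in A\cap N_{3C}(A_1)$. By (\ref{Bdd}), there is $K$ with $d_A(o,y)\le K$ for all $y\in A_1$.

Let $\zeta\in\CC$ be an accumulation point of $\langle f_1\rangle o$, and take $h\in\langle f_2\rangle$ with $|h|\ge2K+6C+1$. Suppose that $y_n\in\Y$ tends to $[\zeta]$ and $z_n\in\Y$ tends to $[h\zeta]$. By Lemma \ref{Stable}, both $\limsup d_A(o,y_n)$ and $\limsup d_A(ho,z_n)$ are at most $K+C$. Hence
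\begin{equation}\label{Apart}
\liminf d_A(y_n,z_n)\ge4C+1.
\end{equation}
In particular $[\zeta]\ne[h\zeta]$, since $d_A(y_n,y_n)\le C$.

As $\xi$ is Myrberg, there are $g_n\in G$ such that $y_n=g_no$ tends to $[\zeta]$ and $g_n\xi$ tends to $[h\zeta]$. Fix a metric on $\bY$, and choose $z_n\in\Y$ within $1/n$ of $g_n\xi$ such that $d_A(y_n,z_n)\le d_A(y_n,g_n\xi)+1$. Put $X_n=g_n^{-1}A$. By (\ref{Apart}), for large $n$ we have $d_{X_n}(o,\xi)=d_A(y_n,g_n\xi)\ge3C$. Moreover
$$d(o,X_n)=d(y_n,A)\ge|g_n|-d_A(o,y_n)\to\infty,$$
so infinitely many of the $X_n$ are distinct.
\end{proof}

\section{Hopf--Tsuji--Sullivan dichotomy}\label{SecHTS}

Two routine estimates remain.

\begin{lem}\label{Convergent}
If $\p_G(\omega)<\infty$, then the set of conical points is $\mu$-null.
\end{lem}
\begin{proof}
Let $x,y\in Go$ and $\xi\in\Pi_x(y,r)\cap\CC$. By (\ref{Buse}), $B_\xi(x,y)\ge d(x,y)-2r-\epsilon$. So (\ref{Density}) gives
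$$\mu_x(\Pi_x(y,r)\cap\CC)\le\lambda^2e^{\omega(2r+\epsilon)}\mu(\CC)\,e^{-\omega d(x,y)}.$$
The right side is summable over $y\in Go$. Apply the Borel--Cantelli lemma for each $x\in Go$ and $r\in\mathbb N$.
\end{proof}

\begin{lem}\label{Dimension}
We have $\omega\ge\omega_G$.
\end{lem}
\begin{proof}
Let $A=A_1$, let $R$ be as in \S\ref{SecRec}, and put $V=\CC\cap\bO_o(A,4C)$. Since $\mu(\CC)>0$, it follows from (\ref{Cover}) that $\mu(V)>0$.

Let $g\in R$ and $\eta\in gV$. We have $d_{gA}(go,\eta)\ge4C$ and $d_{gA}(o,go)\le C$, so $d_{gA}(o,\eta)\ge3C$. By Lemma \ref{Stable}, every $z\in\Y$ close enough to $\eta$ has $d_{gA}(o,z)>C$, and then $[o,z]$ meets $B(go,C)$.

Put $R_n=\{g\in R:n\le|g|<n+1\}$. If $g,g'\in R_n$ and $gV\cap g'V\ne\emptyset$, then one geodesic from $o$ meets both $B(go,C)$ and $B(g'o,C)$. Hence $|g^{-1}g'|\le4C+1$. So no point lies in more than $N=\#\{g\in G:|g|\le4C+1\}$ of the sets $gV$, $g\in R_n$. By (\ref{Lower}),
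$$c\,\mu(V)\,\p_{R_n}(\omega)\le N\mu(\CC)\qquad\text{for all }n.$$
For $s>\omega$ we get $\p_R(s)\le\sum_ne^{-(s-\omega)n}\p_{R_n}(\omega)<\infty$, and so $\p_G(s)<\infty$ by Lemma \ref{Cosets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HTS}]
Let $L\ge3C$. By Proposition \ref{Sandwich}, each of the sets named in (2)--(5) contains the generic points and consists of conical points.

If $\p_G(\omega)=\infty$, all these sets have full measure in $\CC$, by Proposition \ref{GenericFull}. If $\p_G(\omega)<\infty$, they are all null, by Lemma \ref{Convergent}. In either case they are measurable. Since $\mu(\CC)>0$, the five statements are equivalent.

Finally, (1) implies $\omega\le\omega_G$, and Lemma \ref{Dimension} gives $\omega=\omega_G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} G. Arzhantseva, C. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. \textbf{278} (2015), 1--49.

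\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015), 1--64.

\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson--Sullivan measures for transverse subgroups}, arXiv:2304.11515.

\bibitem{Cou} R. Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, Ergodic Theory Dynam. Systems \textbf{44} (2024); arXiv:2206.07361.

\bibitem{KZ} D. M. Kim and A. Zimmer, \emph{Rigidity for Patterson--Sullivan systems with applications to random walks and entropy rigidity}, arXiv:2505.16556.

\bibitem{KS} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

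\bibitem{MYJ} K. Matsuzaki, Y. Yabuki and J. Jaerisch, \emph{Normalizer, divergence type, and Patterson measure for discrete groups of the Gromov hyperbolic space}, Groups Geom. Dyn. \textbf{14} (2020); arXiv:1511.02664.

\bibitem{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. \textbf{95} (2003).

\bibitem{Sul} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem{Tuk} P. Tukia, \emph{The Poincar\'e series and the conformal measure of conical and Myrberg limit points}, J. Anal. Math. \textbf{62} (1994), 241--259.

\bibitem{Y19} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. IMRN (2019), no. 23, 7259--7323.

\bibitem{Y22} W. Yang, \emph{Conformal dynamics at infinity for groups with contracting elements}, arXiv:2208.04861.

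\end{thebibliography}

\end{document}
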